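\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\RX}{\mathcal{R}_X}
\newcommand{\NN}{\mathcal{N}}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\title{On the heat semigroup of a noncollapsed $\mathbb{F}$-limit metric soliton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chan, Ma, and Zhang proved that the scalar curvature of a non-Ricci-flat noncollapsed $\mathbb{F}$-limit metric soliton decays at most quadratically. We derive this from one application of Bamler's gradient estimate to the drift heat semigroup, with a constant that does not depend on the entropy. The same semigroup gives short proofs of their local gap theorem, their formula for the $\nu$-functional, and their linear lower bound for the volume growth.
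\end{abstract}

\tableofcontents

\section{Introduction}

Since the work of Hamilton and Perelman, singularities of the Ricci flow have been studied by blowing them up and examining the self-similar solutions that appear. In higher dimensions these limits need not be smooth. Bamler's theory \cite{Bam20a,Bam20b,Bam20c} describes them: a noncollapsed sequence of Ricci flows subconverges in the $\mathbb{F}$-sense to a metric flow, and a limit with constant Nash entropy is a metric soliton, whose regular part solves the shrinker equation.

For a complete smooth shrinker with entropy $\mu_g$, the following results are well known.
\begin{enumerate}[(1)]
\item (\cite{CZ10}) The potential grows like a quarter of the squared distance.
\item (\cite{CLY11}) Unless the shrinker is flat, the scalar curvature decays at most quadratically.
\item (\cite{CMZ22}) If the local $\mu$-functional of a large central ball is close to zero, the shrinker is flat.
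\item (\cite{CN09,LW20}) Perelman's $\nu$-functional equals $\mu_g$.
\item (\cite{MW12,LW20}) In the noncompact case, the volume grows at least like $c(n)e^{\mu_g}r$.
\end{enumerate}
The proofs use completeness, which the regular part of a metric soliton may lack. Chan, Ma, and Zhang \cite{CMZ24} extended all five results to metric solitons, working partly on the approximating flows and partly with quantitative cut-off functions. In this article we give simpler proofs of their five theorems. Our tool is the heat semigroup $P_s$ of the drift Laplacian on the regular part.

Throughout, $(X,d,\nu)$ is the model of an $n$-dimensional noncollapsed $\mathbb{F}$-limit metric soliton and $(\RX,g,f_0)$ is its regular part, so that $d\nu=(4\pi)^{-n/2}e^{-f_0}dg$. The \emph{soliton entropy} is
\[
W=\int_{\RX}f_0\,d\nu-\frac n2 .
\]
A \emph{center} is a point $x_0\in\RX$ with $\int d^2(x_0,\cdot)\,d\nu\le H_n:=\frac{(n-1)\pi^2}{2}+4$; any larger dimensional bound would only change the constants below. Section 2 lists the general results of Bamler that we use. No result of \cite{CMZ24} is assumed.

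\subsection{Growth of the potential function}

\begin{Theorem}[Potential function; {\cite[Theorem 1.1]{CMZ24}}]\label{thm:potential}
If $x_0$ is a center and $\varepsilon>0$, then for all $x\in\RX$,
\[
\frac{d^2(x_0,x)}{8+\varepsilon}-C(n,\varepsilon)\le f_0(x)-W\le\frac14\Big(d(x_0,x)+\sqrt{2n}+\sqrt{H_n}\Big)^2 .
\]
\end{Theorem}

As in \cite{CMZ24}, where the dependence of $C$ on $n$ is not displayed, the lower bound restates Bamler's Gaussian estimate. Fang and Li \cite{FL25} have since replaced $8+\varepsilon$ by $4+\varepsilon$. For the upper bound we compare a Lipschitz function with its average, so no volume estimate is needed. The proof is in Section 4.

\subsection{Quadratic lower bound for the scalar curvature}

The main simplification concerns the following theorem.

\begin{Theorem}[Scalar curvature; cf.\ {\cite[Theorem 1.4]{CMZ24}}]\label{thm:scalar}
If $g$ is not Ricci flat, then $c_R:=\int_{\RX}R\,d\nu$ is positive, and
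\[
R(x)\ge\frac{c(n)\,c_R^3}{f_0(x)-W+1}\qquad\text{for all }x\in\RX .
\]
\end{Theorem}

In \cite{CMZ24} the numerator is a constant $c(n,W,c_R)$ obtained from a compactness argument for metric solitons. That proof then bounds $R$ from below near the $H_n$-centers of the approximating flows, and spreads this bound by the barrier method of \cite{CCMZ23}.

We use neither compactness nor a barrier. The function $P_1R$ is bounded and has average $c_R$. By the gradient estimate, $P_{s+1}R(x)\ge c_R/2$ once $e^s$ is a large multiple of $1+d^2(x_0,x)$. Since $R\ge e^{-s-1}P_{s+1}R$, the theorem follows. The idea of applying the gradient estimate to the heat flow of $R$ comes from \cite[Proposition 5.2]{CMZ24}; see also \cite[Lemma 5.2]{DWZ26}. There it supplies a local bound. Our observation is that it gives the whole theorem if one compares with the average and lets $s$ depend on $x$. The proof is in Section 5.

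\subsection{Gap for the local \texorpdfstring{$\mu$}{mu}-functional}

\begin{Theorem}[Local gap; {\cite[Theorem 1.5]{CMZ24}}]\label{thm:gap}
There is $\delta=\delta(n)>0$ such that, if
\[
\mu\big(B(x_0,\delta^{-1})\cap\RX,g,1\big)\ge-\delta
\]
for a center $x_0$, then the metric soliton is the Gaussian soliton on $\mathbb{R}^n$.
\end{Theorem}

We keep the test function of \cite{CMZ22,CMZ24} and finish with Yokota's gap theorem for smooth shrinkers. The saving is that the cut-off construction of \cite[Proposition 1.6]{CMZ24} is not needed, because the identity $P_s1=1$ already provides adequate cut-off functions. The proof, with the definitions of $\mu$ and $\nu$, is in Section 6.

\subsection{Logarithmic Sobolev inequalities at all scales}

\begin{Theorem}[$\nu$-functional; {\cite[Theorem 1.7]{CMZ24}}]\label{thm:nu}
We have $\nu(\RX,g)=W$.
\end{Theorem}

The proof in \cite{CMZ24} imports the local Sobolev inequality of \cite{CMZ23} from the approximating flows. We differentiate along $P_s$ instead. The computation is Perelman's monotonicity formula \cite{Per02}, which also underlies the smooth case \cite{LW20}, written in the manner of Bakry and \'Emery \cite{BE85}. It is carried out in Section 7. For $n\ge3$, the usual passage from logarithmic Sobolev to Sobolev inequalities \cite{BCLS95} then gives
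\[
\|u\|_{L^{2n/(n-2)}(dg)}^2\le C(n)e^{-2W/n}\int_{\RX}\big(4|\nabla u|^2+Ru^2\big)\,dg,\qquad u\in C_c^{0,1}(\RX).
\]

\subsection{Linear volume growth}

\begin{Theorem}[Volume growth; cf.\ {\cite[Theorem 1.10]{CMZ24}}]\label{thm:volume}
If $X$ has infinite diameter and $x_0$ is a center, then
\[
\big|\big\{x\in\RX:\ r<d(x_0,x)<r+2\sqrt{H_n}\big\}\big|\ge c(n)e^W\qquad\text{for all }r\ge0 .
\]
In particular, $|B(x_0,r)\cap\RX|\ge c'(n)e^Wr$ for all $r\ge2\sqrt{H_n}$.
\end{Theorem}

The estimate for balls is proved in \cite{CMZ24} by two contradiction arguments based on Sobolev inequalities, following \cite{MW12,LW20}. We show directly that each annulus carries half the mass of some heat kernel. Locating a heat kernel at a prescribed distance is an idea used for steady solitons in \cite{BCMZ21}. Exact formulas for the average of the potential against a heat kernel appear in \cite{CCMZ23} for smooth shrinkers and in \cite{LW26} for tangent flows; a one-sided comparison is enough here. The proof is in Section 8 and does not use Theorem \ref{thm:nu}.

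\section{Metric soliton and its heat kernel}

Let $(M^i,g^i_t,x_i)_{t\in(-T_i,0]}$ be complete $n$-dimensional Ricci flows, each with bounded curvature on compact time intervals. Assume that their Nash entropies $\NN_{x_i,0}(\tau_0)$ are uniformly bounded below for some $\tau_0>0$. Bamler's theory applies in this generality by the appendix of \cite{Bam21}. Suppose that the flows, with the conjugate heat kernels based at $(x_i,0)$, $\mathbb{F}$-converge to $(\mathcal{X},(\nu_t)_{t\in(-T,0)})$. The measures $\nu_t$ form the conjugate heat kernel of the single point $x_\infty$ of $\mathcal{X}_0$. The limit is a \emph{noncollapsed $\mathbb{F}$-limit metric soliton} if $\NN_{x_\infty}(\tau)$ is a constant $W$. On the regular part $\mathcal{R}$ we write $d\nu_t=(4\pi|t|)^{-n/2}e^{-f}dg_t$.

\begin{Theorem}[{\cite[Theorems 2.4, 2.5, 2.18, 15.69]{Bam20c}}]\label{thm:structure}
The following hold.
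\begin{enumerate}[(1)]
\item There is an identification $\mathcal{X}_{<0}=X\times(-T,0)$ under which $\mathcal{R}=\RX\times(-T,0)$, $d_t=|t|^{1/2}d$, $g_t=|t|g$, and $\nu_t=\nu$. The coordinate field of the second factor is $\partial_{\mathfrak t}-\nabla f$. As a measure on $X$, the conjugate heat kernel $\nu_{(x,t)\,|\,t'}$ depends only on $x$ and $t'/t$.
\item $(X,d)$ is the completion of the connected manifold $(\RX,g)$. The singular set is null for $\nu$ and for the conjugate heat kernels. The convergence is smooth on $\mathcal{R}$.
\item On $\RX$ we have $\Ric+\nabla^2f_0=\frac12g$ and $|\nabla f_0|^2+R=f_0-W$.
\item If $U\in C^0(\mathcal{R}_{[t',0)})\cap C^\infty(\mathcal{R}_{(t',0)})$ is a bounded solution of the heat equation, then $U(x)=\int U\,d\nu_{x\,|\,t'}$.
\end{enumerate}
\end{Theorem}

\begin{Lemma}\label{lm:ancient}
Without changing the model, we may assume that $T=\infty$. Moreover, $R\ge0$ on $\RX$.
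\end{Lemma}

\begin{proof}
This is the rescaling argument of \cite[\S3]{CMZ24}. The formulas in Theorem \ref{thm:structure}(1) define a metric soliton over $(-\infty,0)$. Its restriction to $(-\lambda^2T,0)$ is the parabolic rescaling of the given soliton by $\lambda$. For $k\in\mathbb{N}$, choose $\lambda$ with $\lambda^2T>k$. Then choose $i$ so large that the rescaled $i$-th flow is within $\mathbb{F}$-distance $1/k$ of this soliton over $[-k,0)$ and has Nash entropy at least $W-1$ at scale $k$. The new sequence is noncollapsed because the Nash entropy is monotone. The standard bound $R_{g^i_t}\ge-\frac{n}{2(t+T_i)}$, now with $T_i\to\infty$, gives $R\ge0$.
\end{proof}

From now on $T=\infty$. The next theorem collects estimates that hold on Ricci flows in general. We write $\Var(\mu)=\iint d_t^2\,d\mu\,d\mu$ for a probability measure $\mu$ on $\mathcal{X}_t$.

\begin{Theorem}[Bamler]\label{thm:kernel}
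Let $t<0$ and $\tau>0$.
\begin{enumerate}[(a)]
\item Let $h$ be a bounded Borel function on $\mathcal{X}_{t-\tau}$, and set $u(x)=\int h\,d\nu_{x\,|\,t-\tau}$ on $\mathcal{X}_t$. Then $\Lip u\le\Lip h$. If $0\le h\le1$, then $\Lip u\le(4\pi\tau)^{-1/2}$.
\item $\Var(\nu_t)\le H_n|t|$, and $\Var(\nu_{x\,|\,t-\tau})\le H_n\tau$ for $x\in\mathcal{X}_t$.
\item $\tau\int R_{g_{t-\tau}}\,d\nu_{x\,|\,t-\tau}\le n/2$ for $x\in\mathcal{R}_t$.
\item Let $x\in\mathcal{R}_t$, or let $x=x_\infty$ and $t=0$. For $\varepsilon>0$, the density of $\nu_{x\,|\,t-\tau}$ at $y\in\mathcal{R}_{t-\tau}$ is at most
\[
C(n,\varepsilon)\,\tau^{-n/2}\exp\left(-\NN_x(\tau)-\frac{d^2_{W_1}(\delta_y,\nu_{x\,|\,t-\tau})}{(8+\varepsilon)\tau}\right).
\]
\item For $x\in\mathcal{X}_t$, the function $\NN_x$ is nonincreasing, and
\[
\NN_x(\tau)\ge\NN_{x_\infty}(\tau+|t|)-\sqrt{\tfrac{n}{2\tau}}\;d_{W_1}(\delta_x,\nu_t)-\tfrac n2\log\big(1+\tfrac{|t|}{\tau}\big).
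\]
\end{enumerate}
\end{Theorem}

Items (a) and (b) are basic properties of these metric flows \cite[\S3]{Bam20b}; the second bound in (a) is the gradient estimate \cite[Theorem 4.1]{Bam20a}. Items (c), (d), and (e) are Proposition 5.13, Theorem 7.2, and Corollary 5.11 of \cite{Bam20a}. Item (c) passes to the limit by Fatou's lemma and the lower bound for $R_{g^i_t}$. For (d) and (e) in the limit, see \cite[Lemma 15.9, Theorem 2.10]{Bam20c}.

By (b), centers exist. Letting $\tau\to\infty$ in (e) and using monotonicity, we get
\begin{equation}\label{eq:entropy}
\NN_x(\tau)\ge W\qquad\text{for all }x\in\mathcal{X}_{<0},\ \tau>0 .
\end{equation}

\section{Metric soliton as a diffusion semigroup}

Unmarked integrals are taken over $\RX$. Fix a center $x_0$ and set
\[
F=f_0-W,\qquad L=\Delta-\langle\nabla F,\nabla\,\cdot\,\rangle,\qquad b=d(x_0,\cdot),\qquad D(x)=\int d(x,\cdot)\,d\nu .
\]
Then $|D-b|\le D(x_0)\le\sqrt{H_n}$, and every Lipschitz function $v$ on $\RX$ satisfies
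\begin{equation}\label{eq:average}
\Big|v(x)-\int v\,d\nu\Big|\le D(x)\Lip v .
\end{equation}
The definition of $W$, the sign of $R$, and the usual local consequences of the soliton equations give
\begin{equation}\label{eq:identities}
\int F\,d\nu=\frac n2,\qquad|\nabla F|^2\le F,\qquad LF=\frac n2-F,\qquad LR=R-2|{\Ric}|^2 .
\end{equation}

Let $P_s$ be the minimal heat semigroup of $L$, that is, the limit of the Dirichlet heat semigroups of an exhaustion of $\RX$ by smooth precompact domains. It exists on every weighted manifold, complete or not \cite[Chapters 4, 5, 7]{Gri09}. It is symmetric and sub-Markovian, and for $s>0$ it maps $L^2(\nu)$ into $W^{1,2}_0(\nu)$, the closure of $C_c^\infty(\RX)$ in $W^{1,2}(\nu)$. For smooth $h$, the maximum principle on each domain shows that
\begin{equation}\label{eq:comparison}
h\ge0,\quad Lh\le\lambda h\qquad\Longrightarrow\qquad P_sh\le e^{\lambda s}h .
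\end{equation}

\begin{Proposition}\label{prop:semigroup}
For $x\in\RX$, $s>0$, and every bounded or nonnegative Borel function $h$,
\begin{equation}\label{eq:representation}
P_sh(x)=\int h\,d\nu_{(x,-1)\,|\,-e^s}.
\end{equation}
Consequently:
\begin{enumerate}[(1)]
\item $P_s1=1$ and $\int P_sh\,d\nu=\int h\,d\nu$.
\item $\Lip P_sh\le e^{-s/2}\Lip h$. If $0\le h\le A$, then $\Lip P_sh\le\frac A2(e^s-1)^{-1/2}$.
\item $P_1R\le n$.
\item The measure $p_x=\nu_{(x,-1)\,|\,-e}$ on $X$ satisfies $\iint d^2\,dp_x\,dp_x\le H_n$ and $dp_x\le C(n)e^{-W}dg$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Both sides of \eqref{eq:representation} integrate $h$ against finite measures on $\RX$, so it suffices to treat $h\in C_c^\infty(\RX)$. Put $U(\cdot,t)=P_{s-\log|t|}h$ for $t\in[-e^s,0)$. This function is bounded, and Theorem \ref{thm:structure}(1) gives
\[
(\partial_{\mathfrak t}-\Delta_{g_t})U=\partial_tU-|t|^{-1}LU=0 .
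\]
So \eqref{eq:representation} follows from Theorem \ref{thm:structure}(4).

Item (1) follows from \eqref{eq:representation} and symmetry. Items (2)--(4) are Theorem \ref{thm:kernel}(a)--(d) with $t=-1$, $\tau=e^s-1$, and $g_{t-\tau}=e^sg$. For an unbounded Lipschitz function in (2), truncate and use (1). In (3) we use $\frac{e}{2(e-1)}\le1$, and in (4) we use \eqref{eq:entropy}.
\end{proof}

\section{Estimates for the potential function}

\begin{proof}[Proof of Theorem \ref{thm:potential}]
Theorem \ref{thm:kernel}(d), at $x_\infty$ with $\tau=1$, says that
\begin{equation}\label{eq:FD}
F\ge\frac{D^2}{8+\varepsilon}-C(n,\varepsilon).
\end{equation}
Applying this with $\varepsilon/2$ and using $|D-b|\le\sqrt{H_n}$ gives the lower bound. By \eqref{eq:identities}, the function $2\sqrt F$ is $1$-Lipschitz and its average is at most $\sqrt{2n}$. So \eqref{eq:average} gives $2\sqrt F\le\sqrt{2n}+D\le\sqrt{2n}+\sqrt{H_n}+b$.
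\end{proof}

\section{The scalar curvature estimate}

\begin{proof}[Proof of Theorem \ref{thm:scalar}]
If $c_R=0$, then $R\equiv0$, and the last identity in \eqref{eq:identities} gives $\Ric\equiv0$. Hence $c_R>0$.

By Proposition \ref{prop:semigroup}, we have $0\le P_1R\le n$. Thus $c_R\le n$, and $P_{s+1}R=P_s(P_1R)$ has average $c_R$ and Lipschitz constant at most $\frac n2(e^s-1)^{-1/2}$. Since $LR\le R$, inequalities \eqref{eq:comparison} and \eqref{eq:average} give
\[
e^{s+1}R(x)\ \ge\ P_{s+1}R(x)\ \ge\ c_R-\frac{nD(x)}{2\sqrt{e^s-1}}\qquad\text{for all }s>0 .
\]
Choose $e^s=1+n^2D^2(x)/c_R^2$. The right-hand side becomes $c_R/2$, and so
\[
R(x)\ge\frac{c_R^3}{2e\big(c_R^2+n^2D^2(x)\big)}\ge\frac{c_R^3}{2en^2\big(1+D^2(x)\big)} .
\]
Finally, $1+D^2\le C(n)(1+F)$ by \eqref{eq:FD} and $F\ge0$.
\end{proof}

\section{The gap for the local \texorpdfstring{$\mu$}{mu}-functional}

\subsection{Integration by parts}

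The next lemma is the classical fact that a conservative diffusion with finite invariant measure is parabolic.

\begin{Lemma}\label{lm:parts}
There are $\eta_j\in C_c^{0,1}(\RX)$ with $0\le\eta_j\le1$, $\eta_j\to1$ almost everywhere, and $\int|\nabla\eta_j|^2d\nu\to0$. If $a,v$ are smooth, $|\nabla a|,|\nabla v|\in L^2(\nu)$, and $aLv\in L^1(\nu)$, then
\begin{equation}\label{eq:parts}
\int aLv\,d\nu=-\int\langle\nabla a,\nabla v\rangle\,d\nu .
\end{equation}
\end{Lemma}

\begin{proof}
We have $1=P_11\in W^{1,2}_0(\nu)$. Truncating an approximating sequence to $[0,1]$ and passing to a subsequence gives $\eta_j$. For \eqref{eq:parts}, let $a_k$ be the truncation of $a$ to $[-k,k]$. Integrate $\eta_ja_kLv$ by parts, let $j\to\infty$, and then let $k\to\infty$.
\end{proof}

\subsection{Perelman's functionals in weighted form}

For $u\in C_c^{0,1}(\RX)$ with $\int u^2dg=1$, let
\[
\overline{\mathcal W}(g,u,\tau)=\int\Big(\tau\big(4|\nabla u|^2+Ru^2\big)-u^2\log u^2\Big)dg-\frac n2\log(4\pi\tau)-n .
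\]
For open $\Omega\subset\RX$, the number $\mu(\Omega,g,\tau)$ is the infimum over such $u$ compactly supported in $\Omega$, and $\nu(\Omega,g)=\inf_{\tau>0}\mu(\Omega,g,\tau)$. By mollification, smooth test functions give the same infimum.

For a probability density $\phi$ with respect to the measure $\nu$, define
\[
E=\int\phi\log\phi\,d\nu,\qquad I=4\int|\nabla\sqrt\phi|^2\,d\nu,\qquad M=\int F\phi\,d\nu,
\]
\[
Z(\phi,\tau)=\tau I-E+(\tau-1)(n-M)-\frac n2\log\tau .
\]
Given a test function $u$, define $\phi$ by $u^2dg=\phi\,d\nu$. Since $\phi$ has compact support, the soliton identities give
\[
\int\big(4|\nabla u|^2+Ru^2\big)dg=I-2\int\langle\nabla\phi,\nabla F\rangle\,d\nu+M=I+n-M .
\]
Also $-\int u^2\log u^2\,dg=-E+M+W+\frac n2\log4\pi$. Therefore
\begin{equation}\label{eq:WZ}
\overline{\mathcal W}(g,u,\tau)=W+Z(\phi,\tau).
\end{equation}

\subsection{Proof of the gap}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
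Let $r^2\ge18H_n$ and $\chi=\min\{1,(2-3b/r)_+\}$. Then $|\nabla\chi|\le3/r$, and $\int\chi^2d\nu\ge1-9H_n/r^2\ge\frac12$ by Chebyshev's inequality. Jensen's inequality gives $E\ge0$, so $Z(\phi,1)\le I$. Apply \eqref{eq:WZ} with $\phi$ proportional to $(\chi\eta_j)^2$ and let $j\to\infty$. This yields
\begin{equation}\label{eq:muupper}
\mu\big(B(x_0,r)\cap\RX,g,1\big)\le W+72r^{-2}.
\end{equation}
For small $\delta$, the hypothesis therefore implies $W\ge-\delta-72\delta^2$.

By \cite[Theorem 2.11]{Bam20c}, there is $\varepsilon_n>0$ such that every point $x$ with $\lim_{\tau\to0}\NN_x(\tau)\ge-\varepsilon_n$ is regular. If $\delta$ is small, \eqref{eq:entropy} shows that $X=\RX$, so $X$ is a complete smooth shrinker. Yokota's theorem \cite{Y09} states that a complete shrinker normalized by $|\nabla F|^2+R=F$ is Gaussian if $\int(4\pi)^{-n/2}e^{-F}dg>1-\varepsilon_n'$, where $\varepsilon_n'>0$ is dimensional. This integral equals $e^W$, so the theorem follows.
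\end{proof}

\section{The \texorpdfstring{$\nu$}{nu}-functional}

\begin{proof}[Proof of Theorem \ref{thm:nu}]
Letting $r\to\infty$ in \eqref{eq:muupper} gives $\nu(\RX,g)\le W$. By \eqref{eq:WZ}, it remains to prove $Z(w^2,\tau_0)\ge0$ for $\tau_0>0$ and $w\in C_c^\infty(\RX)$ with $\int w^2d\nu=1$. We may replace $w^2$ by $\phi_0=(w^2+\epsilon)/(1+\epsilon)$ with $\epsilon>0$: this does not increase $I$, while $E$ and $M$ converge as $\epsilon\to0$.

Set $\phi=P_s\phi_0$, $\ell=\log\phi$, and $Q=\phi|\nabla\ell|^2$, so that $I=\int Q\,d\nu$. Since $\phi_0$ is constant outside a compact set, $\partial_s\phi=L\phi=P_sL\phi_0$. By Proposition \ref{prop:semigroup}, the quantities $\phi$, $1/\phi$, $\nabla\phi$, $L\phi$, and $\nabla L\phi$ are bounded. Hence $Q$ and $\partial_sQ$ are bounded, and $E,I,M$ may be differentiated under the integral sign. Bochner's formula with $\Ric+\nabla^2F=\frac12g$ reads
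\begin{equation}\label{eq:bochner}
\partial_sQ=LQ-Q-2\phi|\nabla^2\ell|^2 .
\end{equation}
Multiply by $\eta_j^2$, integrate by parts, and use $|\nabla Q|\le C(1+|\nabla^2\ell|)$. With norms in $L^2(\nu)$ and $C$ independent of $j$, we get
\[
\|\eta_j\nabla^2\ell\|^2\le C+C\|\nabla\eta_j\|\big(1+\|\eta_j\nabla^2\ell\|\big).
\]
Thus $\nabla^2\ell\in L^2(\nu)$. It follows that $\nabla Q\in L^2(\nu)$ and $LQ\in L^1(\nu)$, so $\int LQ\,d\nu=0$ by \eqref{eq:parts}.

Put $y=I-M+\frac n2$. We have $\nabla F\in L^2(\nu)$ and $\phi\Delta\ell=L\phi-Q+\langle\nabla F,\nabla\phi\rangle$. So \eqref{eq:parts} gives
\[
E'=-I,\qquad M'=\frac n2-M,\qquad\int\phi\,\Delta\ell\,d\nu=-y .
\]
Integrating \eqref{eq:bochner} and using the Cauchy--Schwarz inequality, we obtain $I'\le-I-\frac2ny^2$.

Now let $\tau=1+(\tau_0-1)e^{-s}$, so that $\tau'=1-\tau$. These formulas combine to give
\[
\frac{d}{ds}Z(\phi,\tau)\le-\frac{2\tau}{n}y^2+2(1-\tau)y-\frac{n(1-\tau)^2}{2\tau}
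=-\frac{2\tau}{n}\Big(y-\frac{n(1-\tau)}{2\tau}\Big)^2\le0 .
\]
As $s\to\infty$, we have $\Lip\phi\to0$, and $\phi\to1$ pointwise and boundedly by \eqref{eq:average}. Hence $I\to0$, $E\to0$, and $M\to\frac n2$, while $\tau\to1$. Thus $Z(\phi,\tau)\to0$, and so $Z(\phi_0,\tau_0)\ge0$.
\end{proof}

\section{Volume of annuli}

\begin{proof}[Proof of Theorem \ref{thm:volume}]
Consider $\Lambda(x)=P_1b(x)=\int b\,dp_x$. By Proposition \ref{prop:semigroup}, this function is Lipschitz and its average is at most $\sqrt{H_n}$.

We claim that $\Lambda$ is unbounded. By \eqref{eq:identities}, the function $h=(1+F)^{-1}$ satisfies
\[
Lh=\frac{F-n/2}{(1+F)^2}+\frac{2|\nabla F|^2}{(1+F)^3}\le2h .
\]
Theorem \ref{thm:potential} gives $h\ge c(n)(1+b)^{-2}$. By Jensen's inequality and \eqref{eq:comparison},
\[
\frac{c(n)}{(1+\Lambda)^2}\le P_1h\le\frac{e^2}{1+F}.
\]
Since the diameter is infinite, $F$ is unbounded by Theorem \ref{thm:potential}. This proves the claim.

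Let $r\ge0$. As $\RX$ is connected, there is $x\in\RX$ with $\Lambda(x)=r+\sqrt{H_n}$. By Proposition \ref{prop:semigroup}(4),
\[
\int\big(b-\Lambda(x)\big)^2dp_x=\frac12\iint\big(b(y)-b(z)\big)^2dp_x(y)\,dp_x(z)\le\frac{H_n}{2}.
\]
For the annulus $A=\{r<b<r+2\sqrt{H_n}\}\cap\RX$, Chebyshev's inequality and the density bound give
\[
\tfrac12\le p_x(A)\le C(n)e^{-W}|A| .
\]
The estimate for balls follows because $B(x_0,r)$ contains $\lfloor r/(2\sqrt{H_n})\rfloor$ disjoint annuli of this form.
\end{proof}

\end{document}
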